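# Optimal convex M-estimation in the multivariate location model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smallest asymptotic risk with which a location vector in $\mathbb R^d$ can be estimated by minimizing a convex loss. For $d=1$, Feng, Kao, Xu and Samworth (2024) showed that the optimal loss is obtained by projecting the score. This rule can fail for $d>1$. We identify the closure of the set of influence functions of convex M-estimators as a class of block triangular maps. This class always contains an optimal element, and for symmetric errors the optimal risk can be attained adaptively. For Gaussian scale mixtures with a continuous mixing density, including the multivariate $t$ laws, we show that the best convex loss has efficiency $1-(e/2+o(1))(\log d)/d$. Every rotation invariant convex loss, including the projected one, loses a constant factor. A sequence of weighted spatial medians attains the constant $e/2$ without knowledge of the mixing law.

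## 1 Introduction

This paper concerns the choice of a convex loss in the location model
$$X_i=\theta_0+\varepsilon_i,\qquad i=1,\dots,n,$$
where $\theta_0\in\mathbb R^d$ and the errors are independent with density $p$. A convex function $\ell:\mathbb R^d\to\mathbb R$ defines the M-estimator
$$\hat\theta_\ell\in\arg\min_{\theta}\sum_{i=1}^n\ell(X_i-\theta).\tag{1}$$
Such estimators go back to Huber (1964). They have no spurious local solutions, and their asymptotic theory needs few assumptions (Haberman, 1989; Niemiro, 1992). If $p$ is log-concave, then $\ell=-\log p$ is convex and efficient. For other densities, one would like to know which convex loss is best and how much efficiency the restriction costs.

Feng, Kao, Xu and Samworth (2024) answered both questions for scalar errors. The derivative of their optimal loss is the $L^2$ projection of $-p'/p$ onto the nondecreasing functions. For Cauchy errors its efficiency exceeds $0.87$, and they attain the optimum without knowing $p$. Their solution uses the quantile transform and the fact that the asymptotic variance is a ratio of two numbers. Neither is available when $d\ge2$, and to our knowledge the problem has remained open in that case.

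For spherical errors there is a natural guess. The projection of the score onto the gradients of convex functions is then the gradient of a radial function. The classical estimators also use radial losses; examples are the spatial median (Brown, 1983; Chaudhuri, 1992) and the multivariate versions of Huber's estimator (Maronna, 1976).

We show that this guess is wrong. A convex loss can give very different weights to different subspaces. In the limit, it estimates one block of coordinates first and then estimates each later block with a loss that may depend arbitrarily on the earlier residuals. We prove that no other limits occur, which characterizes the optimum in every dimension.

For Gaussian scale mixtures, the early blocks can be used to learn the scale of each observation. The cost of convexity then vanishes as $d$ grows, and we find its leading term with the exact constant. For the multivariate Cauchy law, the efficiency of the best convex loss tends to one, while that of the best radial convex loss tends to $2/\pi$.

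Three earlier ideas are related to our arguments. Carlier, Galichon and Santambrogio (2010) showed that Brenier maps for increasingly anisotropic costs converge to the triangular map of Knothe and Rosenblatt. Our limits arise by the same mechanism. Our lower bound uses a resolvent inequality of the type introduced by Carleman (1921), in a form suited to matrices with real spectrum. Finally, weighted spatial signs are known to improve efficiency (Feng, Liu and Ma, 2021; Majumdar and Chatterjee, 2022). There the weight depends on the whole residual. We compute it from other coordinates, which keeps each minimization convex.

### 1.1 Notation and terminology

We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|_{\rm op}$ and $\|\cdot\|_F$ for the operator and Frobenius norms. Positive definite and positive semidefinite matrices are understood to be symmetric. The space $L^2$ consists of the maps $f:\mathbb R^d\to\mathbb R^d$ with $\|f\|^2=E|f(\varepsilon)|^2<\infty$, where $\varepsilon\sim p$. We often omit the argument $\varepsilon$ inside expectations. The Jacobian of $f$ is $Df=(\partial_kf_j)_{j,k}$.

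A *convex gradient* is a map that agrees almost everywhere with the gradient of a finite convex function. We let $\mathcal S$ be the class of smooth functions whose Hessian is everywhere positive definite and whose derivatives of each positive order are bounded. Finally, $\chi_m$ is the length of a standard normal vector in $\mathbb R^m$, and
$$a_m=m/(E\chi_m)^2 .$$

### 1.2 Problem set up

The following assumption is in force throughout.

**Assumption A.** The density $p$ belongs to $W^{1,1}(\mathbb R^d)$ and is bounded away from zero on compact sets. The function $\rho=-\nabla p/p$ belongs to $L^2$.

The Fisher information $\mathcal I=E\rho\rho^\top$ is then positive definite, and $E\rho=0$. Also, $E[g\rho^\top]=E[Dg]$ whenever $g$ is smooth and $g,Dg$ are bounded.

Let $\mathcal L$ be the class of convex functions $\ell:\mathbb R^d\to\mathbb R$ such that $\nabla\ell\in L^2$, $E\nabla\ell=0$, and $A_\ell=E[\nabla\ell\,\rho^\top]$ is invertible. For $\ell\in\mathcal L$ put
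$$f_\ell=A_\ell^{-1}\nabla\ell,\qquad V(\ell)=E f_\ell f_\ell^\top .$$
The next lemma is a standard expansion. Appendix A.1 proves it under our assumptions.

**Lemma 1.** If $\ell\in\mathcal L$, then $A_\ell$ is positive definite and
$$\sqrt n(\hat\theta_\ell-\theta_0)=n^{-1/2}\sum_{i=1}^n f_\ell(\varepsilon_i)+o_p(1)\to_d N(0,V(\ell)).$$

Given a positive definite matrix $W$, we study
$$R_W=\inf_{\ell\in\mathcal L}\operatorname{tr}(WV(\ell)),\tag{2}$$
and we write $R=R_I$. The same problem arises in multi-response regression. If the covariate $\xi$ is independent of the error, the sandwich covariance is $(E\xi\xi^\top)^{-1}\otimes V(\ell)$.

Section 2 treats (2) for general $p$, and Section 3 treats Gaussian scale mixtures. All proofs are in the appendix.

## 2 Optimal convex M-estimator

Consider an ordered orthogonal decomposition $\mathbb R^d=E_1\oplus\dots\oplus E_r$. Write $x_b$ for the component of $x$ in $E_b$, and $x_{<b}=(x_1,\dots,x_{b-1})$.

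**Definition 1.** A map $f\in L^2$ is a *cascade* if, for some such decomposition, its components have the form
$$f_b(x)=H_b\,g_b(x_{<b},x_b),\qquad b=1,\dots,r.$$
Here $H_b$ is a positive definite operator on $E_b$, and $g_b(u,\cdot)$ is a convex gradient for almost every $u$. We let $\mathcal K$ be the set of cascades with $Ef=0$ and $E[f\rho^\top]=I$.

The cascades in $\mathcal K$ with $r=1$ are the influence functions $f_\ell$. When $r>1$, no shape restriction is placed on the dependence of $g_b$ on $x_{<b}$.

### 2.1 Main result

**Theorem 1.**

(A) Every weak limit in $L^2$ of a sequence $f_{\ell_n}$, with $\ell_n\in\mathcal L$, belongs to $\mathcal K$.

(B) Every $f\in\mathcal K$ is the strong limit of a sequence $f_{\ell_n}$ with $\ell_n\in\mathcal L\cap\mathcal S$.

(C) For every positive definite $W$,
$$R_W=\min_{f\in\mathcal K}E[f^\top Wf].$$
Moreover, $R_W\ge\operatorname{tr}(W\mathcal I^{-1})$, with equality if and only if $p$ is log-concave.

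Once the decomposition and the $H_b$ are fixed, the admissible $f$ form a closed convex set. Part (C) therefore reduces (2) to a Hilbert space projection followed by a finite dimensional search. The projection of the score onto the convex gradients corresponds to taking $r=1$ and $H_1$ a multiple of the identity, and dropping the constraint on $E[f\rho^\top]$ in favor of a constraint on its trace. For $d=1$ nothing is lost in this way, and one recovers the problem solved by Feng et al. (2024).

The infimum $R_W$ can also be reached when $p$ is unknown. We assume that $p$ is symmetric, as in Stone (1975), so that $\theta_0$ is identified. We select the loss on a small part of the sample, as in Bickel (1982).

For each integer $M$, consider the even $\ell\in\mathcal S$ with $\sup|\nabla\ell|\le M$. Choose a countable subset that is dense for locally uniform convergence of gradients. Enumerate the union of these subsets as $\ell_1,\ell_2,\dots$. Choose $B_j\geq1$ to bound the derivatives of $\ell_j$ of orders one to three, and so that $\nabla^2\ell_j\succeq I/B_j$ on the unit ball. Put
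$$\mathcal J_n=\{1\}\cup\{j\le\log n: B_j\le\log n\},\qquad N=\lfloor\sqrt n\rfloor .$$
For $j\in\mathcal J_n$, use $X_1,\dots,X_N$ to compute the M-estimator with loss $\ell_j$ and the usual sandwich estimate $\hat V_j$ of $V(\ell_j)$. Let $\hat\jmath$ minimize $\operatorname{tr}(W\hat V_j)$ over $\mathcal J_n$. Let $\hat\theta_n$ be the estimator (1) with loss $\ell_{\hat\jmath}$.

**Theorem 2.** If $p(x)=p(-x)$, then
$$\hat V_{\hat\jmath}^{-1/2}\sqrt n(\hat\theta_n-\theta_0)\to_d N(0,I)\qquad\text{and}\qquad \operatorname{tr}(W\hat V_{\hat\jmath})\to_p R_W .$$

We next ask how far $R$ is from the information bound. For independent coordinates, the ratio stays away from one in all dimensions.

**Proposition 1.** Let $p(x)=\prod_{j=1}^d p_1(x_j)$, where $p_1$ satisfies Assumption A and is not log-concave. There is a constant $c>0$, depending only on $p_1$, such that $R\ge(1+c)\operatorname{tr}\mathcal I^{-1}$ for every $d$.

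## 3 Gaussian scale mixtures

Let $d\ge3$ and
$$\varepsilon=\sigma Z,\qquad Z\sim N(0,I_d),\qquad \tau=E\sigma^{-2}<\infty,\tag{3}$$
where $\sigma>0$ is independent of $Z$. Assumption A holds, with $\rho(\varepsilon)=E[Z/\sigma\mid\varepsilon]$. The multivariate $t_\nu$ law corresponds to $\sigma^{-2}=\chi^2_\nu/\nu$, for any $\nu>0$.

We keep the law of $\sigma$ fixed as $d$ varies, and constants in $O(\cdot)$ may depend on this law. Let $R^{\rm rad}$ be the infimum of $\operatorname{tr}V(\ell)$ over those $\ell\in\mathcal L$ that depend only on $|x|$.

### 3.1 Main result

**Theorem 3.** Suppose that (3) holds.

(A) The information bound satisfies $d\le\tau\operatorname{tr}\mathcal I^{-1}\le d^2/(d-2)$.

(B) Radial losses satisfy $d\le(E\sigma^{-1})^2R^{\rm rad}\le d\,a_d=d+O(1)$.

(C) We have $\tau R\le d+\frac e2\log d+O(1)$.

(D) If $\sigma$ has a lower semicontinuous density on $(0,\infty)$, then
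$$\tau R=d+\Big(\frac e2+o(1)\Big)\log d,\qquad\text{so that}\qquad \frac{\operatorname{tr}\mathcal I^{-1}}{R}=1-\Big(\frac e2+o(1)\Big)\frac{\log d}{d}.$$

The constant $e/2$ does not depend on the mixing density. Some condition on $\sigma$ is needed in (D), since $\tau R=d$ when $\sigma$ is constant.

If $\sigma$ is not constant, then $(E\sigma^{-1})^2<\tau$. Parts (B) and (C) then show that radial losses are suboptimal for all large $d$. This applies in particular to the projection of $\rho$ onto the closed convex cone of convex gradients in $L^2$. That projection is unique, hence rotation equivariant, hence the gradient of a radial function. Averaging a good loss over rotations need not give a good loss, because $\operatorname{tr}V(\ell)$ is not convex in $\ell$.

The class of convex functions is invariant under invertible linear maps. Hence (A), (C) and (D) also hold for elliptical errors $\sigma S^{1/2}Z$, with risk measured by $W=S^{-1}$.

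### 3.2 Cascade of spatial medians

Split the coordinates into consecutive blocks of sizes $m_1\ge3$ and $m_2,\dots,m_r\ge2$. Put $k_b=m_1+\dots+m_b$. Let $\tilde\theta_1$ be the spatial median of the first block, and define recursively
$$\tilde\theta_b\in\arg\min_{t\in\mathbb R^{m_b}}\sum_{i=1}^n\frac{|X_{i,b}-t|}{|X_{i,<b}-\tilde\theta_{<b}|},\qquad b=2,\dots,r.\tag{4}$$
Terms with a zero denominator are omitted. Each step is a convex problem.

**Theorem 4.** Under (3), $\sqrt n(\tilde\theta-\theta_0)\to_dN(0,V)$, where
$$\operatorname{tr}V=\frac{m_1a_{m_1}}{(E\sigma^{-1})^2}+\frac1\tau\sum_{b=2}^r m_b\,a_{m_b}\,a_{k_{b-1}-2}.\tag{5}$$
The influence function of $\tilde\theta$ belongs to $\mathcal K$. For the choice
$$r=1+\lfloor\log(d/3)\rfloor,\qquad k_b=\lceil d\,e^{\,b-r}\rceil,\tag{6}$$
we have $\tau\operatorname{tr}V=d+\frac e2\log d+O(1)$.

The estimator defined by (4) and (6) has no tuning parameters and does not use the law of $\sigma$. Table 1 compares it with the other bounds.

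**Table 1.** Asymptotic risk under the conditions of Theorem 3(D).

| Class or estimator | $\tau\times$ risk | Limiting efficiency for Cauchy errors |
|---|---|---|
| Information bound | $d+O(1)$ | $1$ |
| Best radial convex loss | $d\,\tau/(E\sigma^{-1})^2+O(1)$ | $2/\pi$ |
| Best convex loss | $d+(e/2+o(1))\log d$ | $1$ |
| Estimator (4) with blocks (6) | $d+(e/2)\log d+O(1)$ | $1$ |

**Remark 1.** Radial losses are already beaten in moderate dimension. For Cauchy errors, $\tau=1$ and $(E\sigma^{-1})^2=2/\pi$. When $d=10$, Theorem 3(B) gives $R^{\rm rad}\ge5\pi>15.7$. With blocks of sizes 4 and 6, (5) and Theorem 1 give
$$R\le \frac{64}9+\frac{2048}{25\pi^2}<15.42 .$$

## 4 Discussion

In several dimensions, optimizing over convex losses amounts to optimizing over cascades. The resulting loss of efficiency depends strongly on the dependence between coordinates. It is a constant factor for independent coordinates that are not log-concave, and it is of order $(\log d)/d$ for continuous Gaussian scale mixtures.

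Our limits are taken first in $n$ and then in $d$, and we make no claim when the two grow together. For fixed $d$, Theorem 1 gives a variational characterization and not a closed form. The procedure in Theorem 2 establishes attainability but is not designed for computation. We also do not know the smallest dimension in which radial losses are suboptimal for a given $t$ law.

## References

- Bickel, P. J. (1982). On adaptive estimation. *Ann. Statist.* 10, 647–671.
- Brown, B. M. (1983). Statistical uses of the spatial median. *J. Roy. Statist. Soc. B* 45, 25–30.
- Carleman, T. (1921). Zur Theorie der linearen Integralgleichungen. *Math. Z.* 9, 196–217.
- Carlier, G., Galichon, A. and Santambrogio, F. (2010). From Knothe's transport to Brenier's map and a continuation method for optimal transport. *SIAM J. Math. Anal.* 41, 2554–2576.
- Chaudhuri, P. (1992). Multivariate location estimation using extension of R-estimates through U-statistics type approach. *Ann. Statist.* 20, 897–916.
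- Feng, L., Liu, B. and Ma, Y. (2021). An inverse norm sign test of location parameter for high-dimensional data. *J. Bus. Econom. Statist.* 39, 807–815.
- Feng, O. Y., Kao, Y.-C., Xu, M. and Samworth, R. J. (2024). Optimal convex M-estimation via score matching. arXiv:2403.16688.
- Haberman, S. J. (1989). Concavity and estimation. *Ann. Statist.* 17, 1631–1661.
- Hjort, N. L. and Pollard, D. (1993). Asymptotics for minimisers of convex processes. arXiv:1107.3806.
- Huber, P. J. (1964). Robust estimation of a location parameter. *Ann. Math. Statist.* 35, 73–101.
- Majumdar, S. and Chatterjee, S. (2022). On weighted multivariate sign functions. *J. Multivariate Anal.* 191; arXiv:1905.02700.
- Maronna, R. A. (1976). Robust M-estimators of multivariate location and scatter. *Ann. Statist.* 4, 51–67.
- Niemiro, W. (1992). Asymptotics for M-estimators defined by convex minimization. *Ann. Statist.* 20, 1514–1533.
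- Stone, C. J. (1975). Adaptive maximum likelihood estimators of a location parameter. *Ann. Statist.* 3, 267–284.
- van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.
- Weyl, H. (1949). Inequalities between the two kinds of eigenvalues of a linear transformation. *Proc. Natl. Acad. Sci. USA* 35, 408–411.

# Appendix

Each main proof is followed by the auxiliary lemmas it uses. Standard facts are collected in Appendix F.

## A Proof of Theorem 1

For a test function $\eta\in C_c^\infty(\mathbb R^d)$ with $\eta\ge0$, define the averaged Jacobian
$$J_\eta(f)=-\int f(x)\nabla\eta(x)^\top dx .$$
Since $\nabla\eta/p$ is bounded, $J_\eta$ is weakly continuous on $L^2$. If $f$ is a convex gradient, then $J_\eta(f)$ is positive semidefinite.

**First step: weak limits are cascades.** Suppose $f_{\ell_n}\to f$ weakly. The identities $Ef=0$ and $E[f\rho^\top]=I$ pass to the limit. By Lemma 1, we can write $A_{\ell_n}^{-1}=O_n\Lambda_nO_n^\top$, where $O_n$ is orthogonal and $\Lambda_n$ is diagonal with entries $0<\lambda_{n1}\le\dots\le\lambda_{nd}$.

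Along a subsequence, $O_n$ converges and every ratio $\lambda_{nj}/\lambda_{nk}$ converges in $[0,\infty]$. Choose coordinates so that $O_n\to I$. Put $j$ and $k$ in the same block when the limiting ratio is positive and finite. The blocks are intervals of indices, and they define $E_1,\dots,E_r$.

Fix $\eta$. The matrix $S_n=O_n^\top J_\eta(\nabla\ell_n)O_n$ is positive semidefinite, and
$$\Lambda_nS_n=O_n^\top J_\eta(f_{\ell_n})O_n\to J_\eta(f).$$
If $j$ lies in an earlier block than $k$, the symmetry of $S_n$ gives
$$(\Lambda_nS_n)_{jk}=\frac{\lambda_{nj}}{\lambda_{nk}}(\Lambda_nS_n)_{kj}\to0 .$$
Since $\eta$ is arbitrary, $f_b$ does not depend on the blocks after $b$.

Let $\lambda_{n}^{(b)}$ be the first eigenvalue in block $b$. Let $H_b$ be the limit of the $b$th diagonal block of $\Lambda_n/\lambda_n^{(b)}$, which is positive definite. Then
$$H_b^{-1}J_\eta(f)_{bb}=\lim_n\lambda_n^{(b)}(S_n)_{bb}$$
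is positive semidefinite.

Put $g_b=H_b^{-1}f_b$. The last display shows that each mollification of $g_b$ has a positive semidefinite Jacobian in $x_b$. It is therefore a convex gradient in $x_b$ for every $x_{<b}$. By Fubini's theorem, a subsequence of these mollifications converges to $g_b(u,\cdot)$ in $L^1_{\rm loc}$ for almost every $u$. Fact 2 now gives $f\in\mathcal K$, which proves (A).

**Second step: cascades are strong limits.** Let $f\in\mathcal K$. We prove by induction on $b$ that $(f_1,\dots,f_b)$ can be approximated in $L^2$ by maps $G\nabla\Phi$, where $G$ is positive definite and $\Phi\in\mathcal S$ is a function of $(x_1,\dots,x_b)$. Lemma 2 gives the case $b=1$.

Write $u=x_{<b}$ and $v=x_b$. Suppose that $G\nabla\Phi(u)$ approximates $f_{<b}$. By Lemma 2, choose $L=\Gamma(v)+D(u,v)$ so that $H_b\nabla_vL$ approximates $f_b$. For $t>0$ set
$$\Phi_t(u,v)=\Phi(u)+tL(u,v),\qquad G_t=\operatorname{diag}(G,H_b/t).$$
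Outside the support of $D$, the Hessian of $\Phi_t$ is block diagonal and positive definite. On that compact support, $t\nabla_v^2L$ is positive definite, and its Schur complement is
$$\nabla^2\Phi+t\big\{\nabla^2_{u}L-\nabla^2_{uv}L\,(\nabla^2_vL)^{-1}\nabla^2_{vu}L\big\}.$$
This is positive definite for small $t$. Hence $\Phi_t\in\mathcal S$ for small $t$. Moreover,
$$G_t\nabla\Phi_t=(G\nabla\Phi+tG\nabla_uD,\ H_b\nabla_vL)\to(G\nabla\Phi,\ H_b\nabla_vL)$$
uniformly as $t\to0$. This completes the induction.

We thus obtain $G_n\nabla\Phi_n\to f$ in $L^2$. Put $\ell_n(x)=\Phi_n(x)-x^\top E\nabla\Phi_n$. Then $\ell_n\in\mathcal L\cap\mathcal S$, because $A_{\ell_n}=E\nabla^2\Phi_n$. Since $Ef=0$, we still have $G_n\nabla\ell_n\to f$. Consequently $G_nA_{\ell_n}\to E[f\rho^\top]=I$, and
$$f_{\ell_n}=(G_nA_{\ell_n})^{-1}G_n\nabla\ell_n\to f .$$
This proves (B).

**Third step: the optimum.** By (B), $R_W\le E[f^\top Wf]$ for every $f\in\mathcal K$. A minimizing sequence for (2) has bounded influence functions in $L^2$, so a subsequence converges weakly. Its limit lies in $\mathcal K$ by (A), and attains $R_W$ by weak lower semicontinuity.

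Let $f^*=\mathcal I^{-1}\rho$. Every $f\in\mathcal K$ satisfies
$$Eff^\top=\mathcal I^{-1}+E(f-f^*)(f-f^*)^\top.\tag{7}$$
Thus $R_W\ge\operatorname{tr}(W\mathcal I^{-1})$, with equality exactly when $f^*\in\mathcal K$.

If $p$ is log-concave, then $f^*=f_\ell$ for $\ell=-\log p$. Conversely, suppose $f^*\in\mathcal K$. By (B) and Fact 3, $J_\eta(f^*)=\mathcal I^{-1}J_\eta(\rho)$ is a limit of matrices with real nonnegative spectrum, so it has such a spectrum itself. The matrix $J_\eta(\rho)=-\int\log p\,\nabla^2\eta$ is symmetric, so Fact 3 shows that it is positive semidefinite. As $\eta$ is arbitrary, $-\log p$ agrees almost everywhere with a convex function. ∎

### A.1 Auxiliary lemmas

**Lemma 2.** Let $\mu$ be a probability measure with a density on $\mathbb R^k\times\mathbb R^m$, where $k\ge0$. Let $g\in L^2(\mu;\mathbb R^m)$, and suppose that $g(u,\cdot)$ is a convex gradient for almost every $u$. Then $g$ is an $L^2(\mu)$ limit of maps $\nabla_vL$, where
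$$L(u,v)=\Gamma(v)+D(u,v),\qquad \Gamma\in\mathcal S,\quad D\in C_c^\infty,\quad \nabla_v^2L\succ0\ \text{everywhere}.$$

*Proof.* Let $\ell(u,\cdot)$ be the convex potential of $g(u,\cdot)$ with $\ell(u,0)=0$. It is jointly measurable, being the limit of the line integrals of mollifications of $g(u,\cdot)$.

For $M>0$, let $U_M$ be the set of $u$ with $|u|\le M$ and $\sup_{|v|\le1}\ell(u,v)\le M$. Define
$$L_1(u,v)=\inf_w\{\ell(u,w)+M|v-w|\}\quad\text{for }u\in U_M,$$
and $L_1=0$ otherwise. For $u\in U_M$, the subgradients of $\ell(u,\cdot)$ at zero have norm at most $M$. Hence $L_1$ is finite, convex and $M$-Lipschitz in $v$, and $L_1(u,0)=0$.

Almost everywhere, $\nabla_vL_1=g$ on $\{u\in U_M,\ |g|\le M\}$, and $|\nabla_vL_1|\le|g|$ elsewhere. By dominated convergence, $\nabla_vL_1\to g$ as $M\to\infty$.

Fix $M$, and put $L_2=\max(L_1,\,2M|v|-C)$. This function is convex and $2M$-Lipschitz in $v$, and it equals $L_1$ when $|v|<C/(3M)$. Hence $\nabla_vL_2\to\nabla_vL_1$ in $L^2(\mu)$ as $C\to\infty$.

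If $|u|>M$ or $|v|\ge C/M$, then $L_2=\max(0,\,2M|v|-C)$. So $L_2$ is the sum of a Lipschitz convex function of $v$ and a bounded function with compact support. Mollify $L_2$ in $(u,v)$ and add $\delta\sqrt{1+|v|^2}$. The result has the required form. Its $v$-gradient converges boundedly and almost everywhere to $\nabla_vL_2$ as $\delta$ and the bandwidth tend to zero. ∎

*Proof of Lemma 1.* Lemma 2 with $k=0$ shows that $A_\ell$ is a limit of matrices $E[\nabla L\,\rho^\top]=E\nabla^2L$. It is therefore positive semidefinite, and it is invertible by assumption.

Fix $t\in\mathbb R^d$. We claim that every $g\in L^2$ with $Eg=0$ satisfies
$$n^{-1/2}\sum_i\{g(\varepsilon_i-t/\sqrt n)-g(\varepsilon_i)\}+E[g\rho^\top]t\to_p0.\tag{8}$$
If $g$ is a constant plus a smooth map with compact support, this follows from Taylor's formula and the law of large numbers. A general $g$ is the sum of a centered map of this kind and a centered remainder $h$ of arbitrarily small norm.

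Assumption A gives $\sqrt p\in W^{1,2}$, so the location model is differentiable in quadratic mean. Le Cam's third lemma (van der Vaart, 1998, Example 6.7 and Theorem 7.2) yields
$$n^{-1/2}\sum_ih(\varepsilon_i-t/\sqrt n)+E[h\rho^\top]t\to_dN(0,Ehh^\top).$$
The sequence $n^{-1/2}\sum_ih(\varepsilon_i)$ has the same limit law. Letting $\|h\|\to0$ proves (8).

Put $S_n=n^{-1/2}\sum_i\nabla\ell(\varepsilon_i)$ and
$$Q_n(t)=\sum_i\{\ell(\varepsilon_i-t/\sqrt n)-\ell(\varepsilon_i)\}+t^\top S_n .$$
By (8), $\nabla Q_n(t)\to_pA_\ell t$ for each $t$. By convexity, $Q_n(t)$ lies between the left and right Riemann sums of $s\mapsto t^\top\nabla Q_n(st)$ on $[0,1]$. Hence $Q_n(t)\to_pt^\top A_\ell t/2$, and Fact 1 completes the proof. ∎

## B Proof of Theorem 2

Write $A_j,f_j,V_j$ for the quantities associated with $\ell_j$. By the symmetry of $p$, each $\ell_j$ belongs to $\mathcal L$.

**First step: the list is rich enough.** By Theorem 1(B), the infimum (2) may be restricted to $\mathcal L\cap\mathcal S$. Replacing $\ell$ by its even part leaves $E\nabla^2\ell$ unchanged. It replaces $\nabla\ell$ by its odd part, which does not increase $E\nabla\ell\nabla\ell^\top$. The gradient of an even member of $\mathcal S$ is a bounded pointwise limit of gradients from the list. Therefore
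$$\inf_j\operatorname{tr}(WV_j)=R_W.\tag{9}$$

**Second step: uniform expansions.** Write $O^*(c_n)$ for a family whose maximum over $j\in\mathcal J_n$ is $O_p(c_n(\log n)^C)$ for some constant $C$. Consider the first $m$ observations, where $m=N$ or $m=n$. Chebyshev's inequality and a union bound give
$$\frac1m\sum_{i\le m}\nabla\ell_j(\varepsilon_i)=O^*(m^{-1/2}),\qquad \frac1m\sum_{i\le m}\nabla^2\ell_j(\varepsilon_i)=A_j+O^*(m^{-1/2}).$$
Also $A_j\succeq P(|\varepsilon|\le1)I/B_j$.

The third derivatives of $\ell_j$ are bounded by $B_j$. Hence, with probability tending to one, the Hessian of each averaged criterion is at least $A_j/2$ on the ball of radius $(\log n)^{-3}$ about $\theta_0$. By convexity, its minimizer is $\theta_0+O^*(m^{-1/2})$. Taylor's formula then shows that the minimizer equals
$$\theta_0+\frac1m\sum_{i\le m}f_j(\varepsilon_i)+O^*(m^{-1}).$$
Taking $m=N$, and using the derivative bounds once more, we obtain $\hat V_j=V_j+O^*(N^{-1/2})$. Every fixed $j$ eventually belongs to $\mathcal J_n$. So (9) gives $\operatorname{tr}(W\hat V_{\hat\jmath})\to_pR_W$.

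**Third step: normality.** We have $n^{-1/2}\sum_{i\le N}f_j(\varepsilon_i)=O^*(\sqrt{N/n})$. Therefore
$$\sqrt n(\hat\theta_n-\theta_0)=n^{-1/2}\sum_{i>N}f_{\hat\jmath}(\varepsilon_i)+o_p(1).$$
Given the first $N$ observations, the summands are independent and centered. They are bounded by a constant times $(\log n)^2$, and their covariance is $V_{\hat\jmath}\succeq\mathcal I^{-1}$. Lyapunov's theorem, applied conditionally, finishes the proof. ∎

## C Proof of Proposition 1

Let $\rho_1=-p_1'/p_1$ and $\iota=E\rho_1^2$. Since $p_1$ is not log-concave, there is a density $\eta\in C_c^\infty(\mathbb R)$ such that $-\int\rho_1\eta'=-\beta\iota$ with $\beta>0$. Put $w=\eta/p_1$.

Take $\ell\in\mathcal L\cap\mathcal S$, and define
$$J_j=E[w(\varepsilon_j)Df_\ell]=A_\ell^{-1}E[w(\varepsilon_j)\nabla^2\ell].$$
By Fact 3, $J_j$ has real nonnegative spectrum. Integration by parts shows that its $k$th column is $E[f_\ell s_{jk}]$, where
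$$s_{jj}=-\eta'(\varepsilon_j)/p_1(\varepsilon_j),\qquad s_{jk}=w(\varepsilon_j)\rho_1(\varepsilon_k)\quad(k\ne j).$$
With $f^*=\rho/\iota$ in place of $f_\ell$, these columns form a diagonal matrix $J_j^*$. Its $j$th diagonal entry is $-\beta$, and its other diagonal entries equal one.

We claim that $\|J_j-J_j^*\|_{\rm op}\ge\min(\beta,1)$. Suppose not. Along the segment from the symmetric matrix $J_j^*$ to $J_j$, all eigenvalues then stay in two disjoint discs about $-\beta$ and $1$, of radius less than $\min(\beta,1)$. By continuity, $J_j$ has an eigenvalue in the first disc. Its real part is negative, which is a contradiction.

Let $h=f_\ell-f^*$. Since $E[h\rho^\top]=0$, the $k$th column of $J_j-J_j^*$ equals $E[h\,t_{jk}]$, where
$$t_{jj}=s_{jj},\qquad t_{jk}=(w(\varepsilon_j)-1)\rho_1(\varepsilon_k)\quad(k\ne j).$$
Each $t_{jk}$ is a product of centered functions of the coordinates in $\{j,k\}$. Hence the family $\{t_{jk}:j\le k\}$ is orthogonal, and so is $\{t_{jk}:j>k\}$. Their second moments are bounded by a constant $K$ depending only on $p_1$. Bessel's inequality gives
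$$d\min(\beta,1)^2\le\sum_j\|J_j-J_j^*\|_F^2\le2K\|h\|^2 .$$
The result follows from (7), Theorem 1(B) and $\operatorname{tr}\mathcal I^{-1}=d/\iota$. ∎

## D Proof of Theorem 3

We repeatedly use $E[f\rho^\top]=E[f(\sigma Z)Z^\top/\sigma]$ for $f\in L^2$.

**Part (A).** By symmetry, $\mathcal I$ is a multiple of the identity. Since $\rho$ is a conditional expectation,
$$\operatorname{tr}\mathcal I=d\tau-E|Z/\sigma-\rho|^2 .$$
Compare $\rho$ with the competing predictor $(d-2)\varepsilon/|\varepsilon|^2$ of $Z/\sigma$. This gives
$$E|Z/\sigma-\rho|^2\le\tau E\{\chi_d-(d-2)/\chi_d\}^2=2\tau .$$
Now use $\operatorname{tr}\mathcal I^{-1}=d^2/\operatorname{tr}\mathcal I$.

**Part (B).** A radial convex loss has gradient $\varphi(|x|)x/|x|$, where $\varphi$ is nonnegative and nondecreasing. Hence
$$\operatorname{tr}V(\ell)=\frac{d^2\,E\varphi(\sigma|Z|)^2}{\{E[\varphi(\sigma|Z|)|Z|/\sigma]\}^2}.$$
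Given $Z$, the variable $\varphi(\sigma|Z|)$ is nondecreasing in $\sigma$, while $1/\sigma$ is decreasing. Chebyshev's association inequality and the Cauchy–Schwarz inequality give
$$E[\varphi(\sigma|Z|)|Z|/\sigma]\le E\sigma^{-1}\,E[\varphi(\sigma|Z|)|Z|]\le E\sigma^{-1}\{d\,E\varphi(\sigma|Z|)^2\}^{1/2}.$$
This is the lower bound. The choice $\varphi=1$ gives the upper bound.

**Part (C).** This follows from Theorems 1(C) and 4. The proof of Theorem 4 does not use the present theorem.

**Part (D).** It remains to prove the lower bound. We associate with each loss a matrix whose spectrum is nonnegative. If the loss is nearly efficient, this matrix is close to the identity but sends the vector of ones almost to its negative. Lemma 3 limits how far both properties can hold together.

*First step: choice of a weight.* Let $\gamma$ be the density of $\sigma$. The set $\Omega=\{\gamma>0\}$ is open, and $\gamma$ is bounded below on its compact subsets. For a probability density $q\in C_c^\infty(\Omega)$, define
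$$\kappa=\int\frac{s^2q(s)^2}{\gamma(s)}ds,\qquad K=\int\frac{\{(s^2q(s))'\}^2}{\gamma(s)}ds .$$
Both are finite and do not depend on $d$.

We can make $\kappa\tau$ arbitrarily close to one. Indeed, the density $q^*(s)=\gamma(s)/(\tau s^2)$ gives $\kappa=1/\tau$. Nonnegative members of $C_c^\infty(\Omega)$ approximate $q^*$ in $L^2(\Omega,s^2\gamma(s)^{-1}ds)$. Their integrals tend to one by the Cauchy–Schwarz inequality, since $\tau<\infty$, so they can be normalized.

Fix such a $q$, and write $w=q(\sigma)/\gamma(\sigma)$. Then $Ew=1$ and $E[w^2\sigma^2]=\kappa$.

*Second step: a matrix with nonnegative spectrum.* By Theorem 1(B), it suffices to consider $\ell\in\mathcal L\cap\mathcal S$. The law of $\varepsilon$ is rotation invariant, so we may assume that $A_\ell$ is diagonal. In the rest of this proof, subscripts denote single coordinates. Put
$$g=\tau f_\ell,\qquad h=g(\sigma Z)-Z/\sigma,\qquad \Delta=\tau\operatorname{tr}V(\ell)-d .$$
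Since $E[f_\ell^\top Z/\sigma]=d$, expanding the square gives
$$E|h|^2=\tau\Delta.\tag{10}$$

Define the $d\times d$ matrix $F$ by
$$F_{jk}=E[w\,\varepsilon_j\varepsilon_k\,\partial_kg_j(\varepsilon)].$$
Because $A_\ell$ is diagonal,
$$F=\tau A_\ell^{-1}E\big[w\operatorname{diag}(\varepsilon)\nabla^2\ell(\varepsilon)\operatorname{diag}(\varepsilon)\big].$$
Thus $F$ is a positive diagonal matrix times a positive semidefinite matrix.

*Third step: the entries and row sums of $F$.* Let $\psi_{jk}=Z_j(Z_k^2-1-\delta_{jk})$. We have $\varepsilon_k\partial_kg_j(\varepsilon)=Z_k\,\partial_{Z_k}\{g_j(\sigma Z)\}$. Gaussian integration by parts therefore gives $F_{jk}=E[w\sigma\psi_{jk}g_j]$. Since $E[\psi_{jk}Z_j]=\delta_{jk}$,
$$F_{jk}-\delta_{jk}=E[w\sigma\psi_{jk}h_j].$$
For fixed $j$, the variables $w\sigma\psi_{jk}$ with $k\ne j$ are orthogonal, and each has second moment $2\kappa$. The variable $w\sigma\psi_{jj}$ has second moment $7\kappa$. Bessel's inequality and (10) yield
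$$\sum_{j\ne k}F_{jk}^2\le2\kappa\tau\Delta,\qquad \sum_j(F_{jj}-1)^2\le7\kappa\tau\Delta.\tag{11}$$

Next, $\sum_k\varepsilon_k\partial_kg_j(\varepsilon)=\sigma\,\partial_\sigma\{g_j(\sigma Z)\}$. Integrating by parts in $\sigma$, we obtain
$$\sum_kF_{jk}=-\int(s^2q(s))'\,E[Z_jg_j(sZ)]\,ds .$$
Substitute $g_j(sZ)=Z_j/s+h_j$. The first term contributes $-\int(s^2q)'s^{-1}ds=-1$. Writing $\zeta_j=1+\sum_kF_{jk}$, we get $\zeta_j^2\le K\,Eh_j^2$ from the Cauchy–Schwarz inequality. Hence
$$\sum_j\zeta_j^2\le K\tau\Delta.\tag{12}$$

*Fourth step: normalizing the diagonal.* Let $\mu_j=\max(1,F_{jj})$. Define $\tilde F_{jj}=1$, and $\tilde F_{jk}=F_{jk}/\mu_j$ for $k\ne j$. This matrix is obtained from $F$ by adding a nonnegative diagonal matrix and then rescaling the rows by positive numbers. It is therefore again a positive diagonal matrix times a positive semidefinite matrix.

By Fact 3, all eigenvalues of $T=(I+\tilde F)/2$ are real and at least $1/2$. By (11),
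$$\|T-I\|_F^2\le\kappa\tau\Delta/2.\tag{13}$$
Let $\mathbf 1$ be the vector of ones. Then
$$2(T\mathbf 1)_j=2+\frac{\zeta_j-1-F_{jj}}{\mu_j}=\frac{\zeta_j+|F_{jj}-1|}{\mu_j}.$$
Put $K'=\tau(\sqrt K+\sqrt{7\kappa})^2$. By (11) and (12), $2|T\mathbf 1|\le\sqrt{K'\Delta}$. Since $T$ is invertible, $\Delta>0$, and
$$\|T^{-1}\|_{\rm op}\ge\frac{|\mathbf 1|}{|T\mathbf 1|}\ge2\sqrt{\frac d{K'\Delta}}.\tag{14}$$

*Fifth step: conclusion.* Combining (13) and (14) with Lemma 3 gives
$$\kappa\tau\Delta\ge\frac e2\log\frac d{K'\Delta}.$$
Hence either $\Delta>(\log d)^2$, or
$$\Delta\ge\frac{e}{2\kappa\tau}\,(\log d-2\log\log d-\log K').$$
The constants do not depend on $\ell$ or $d$. It follows that
$$\liminf_{d\to\infty}\frac{\tau R-d}{\log d}\ge\frac e{2\kappa\tau}.$$
Letting $\kappa\tau\to1$ proves the lower bound. The expression for the efficiency then follows from (A) and (C). ∎

### D.1 Auxiliary lemma

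**Lemma 3.** Let $T$ be a real square matrix whose eigenvalues are all real and at least $1/2$. Then
$$\|T^{-1}\|_{\rm op}\le2\exp\Big(\frac2e\|T-I\|_F^2\Big).$$

*Proof.* Let $t_i$ be the eigenvalues of $T$, and let $s_1\le s_2\le\cdots$ be its singular values. We may assume $s_1<1/2$, since the claim is otherwise immediate. Set $y_0=\frac12-\log2$ and
$$\Psi(y)=\begin{cases}e^{2y},&y\ge y_0,\\[2pt] \frac e2(y+\log2),&y<y_0.\end{cases}$$
The linear piece is the tangent to $e^{2y}$ at $y_0$. So $\Psi$ is convex, and $\Psi(y)\le e^{2y}$ for all $y$.

We also have $\Psi(\log t)\ge2t-1$ for every $t\ge1/2$. For $t\ge\sqrt e/2$, this is the inequality $t^2\ge2t-1$. On $[1/2,\sqrt e/2]$, the difference $\frac e2\log(2t)-(2t-1)$ is concave and is nonnegative at both endpoints.

By Fact 4,
$$\sum_i(2t_i-1)\le\sum_i\Psi(\log t_i)\le\sum_i\Psi(\log s_i).$$
Therefore
$$\|T-I\|_F^2=\sum_is_i^2-\sum_i(2t_i-1)\ge\sum_i\{s_i^2-\Psi(\log s_i)\}\ge-\Psi(\log s_1)=\frac e2\log\frac1{2s_1}.$$
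Since $\|T^{-1}\|_{\rm op}=1/s_1$, the lemma follows. ∎

## E Proof of Theorem 4

**First step: the influence function.** Define
$$f_1(x)=\frac{x_1}{c_1|x_1|},\qquad f_b(x)=\frac{x_b}{c_b|x_b||x_{<b}|}\quad(b\ge2),$$
where
$$c_1=\frac{E\sigma^{-1}E\chi_{m_1}}{m_1},\qquad c_b=\frac{\tau\,E\chi_{k_{b-1}}^{-1}\,E\chi_{m_b}}{m_b}.$$
Since $k_{b-1}\ge3$, we have $f\in L^2$. It is a cascade, because $v\mapsto|v|/|u|$ is convex.

Changing the sign of $Z_b$ shows that $Ef_b=0$, and that $E[f_bZ_{b'}^\top/\sigma]=0$ for $b'\ne b$. Rotation invariance and the definition of $c_b$ give $E[f_bZ_b^\top/\sigma]=I$. Hence $f\in\mathcal K$.

By Fact 5, $E|f_1|^2=m_1a_{m_1}/(E\sigma^{-1})^2$. For $b\ge2$, writing $k=k_{b-1}$,
$$E|f_b|^2=\frac{\tau E\chi_k^{-2}}{c_b^2}=\frac{m_b\,a_{m_b}\,a_{k-2}}\tau .$$
Thus $V=Eff^\top$ satisfies (5).

**Second step: asymptotic linearity.** We show by induction on $b$ that
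$$\sqrt n(\tilde\theta_b-\theta_{0,b})=n^{-1/2}\sum_if_b(\varepsilon_i)+o_p(1).$$
Put $u_i=\varepsilon_{i,<b}$, $v_i=\varepsilon_{i,b}$ and $U_i=v_i/|v_i|$. For $b\ge2$, let $w_i=1/|u_i|$, and let $\hat w_i$ be the weight used in (4). For $b=1$, set both weights equal to one.

Since $Ew_1^2<\infty$, we have $\max_iw_i=o_p(\sqrt n)$. By the induction hypothesis, $\tilde\theta_{<b}$ is $\sqrt n$-consistent. Therefore
$$\max_i|\hat w_i/w_i-1|\to_p0.\tag{15}$$

The $\hat w_i$ are functions of $u_1,\dots,u_n$. The $U_i$ are independent, uniform on the sphere, and independent of $u_1,\dots,u_n$. Hence the conditional second moment of $n^{-1/2}\sum_i(\hat w_i-w_i)U_i$ is
$$n^{-1}\sum_i(\hat w_i-w_i)^2=o_p(1).$$

For fixed $t$, let
$$D_{ni}=|v_i-t/\sqrt n|-|v_i|+t^\top U_i/\sqrt n .$$
Then $0\le nD_{ni}\le|t|^2/(2|v_i|)$, and $nD_{ni}\to\{|t|^2-(t^\top U_i)^2\}/(2|v_i|)$. Also $E[w_1/|v_1|]<\infty$, since $m_b\ge2$. Dominated convergence, the law of large numbers and Fact 5 give
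$$\sum_iw_iD_{ni}\to_p\frac{|t|^2}2\Big(1-\frac1{m_b}\Big)E\frac{w_1}{|v_1|}=\frac{c_b|t|^2}2 .$$
The terms are nonnegative, so (15) allows us to replace $w_i$ by $\hat w_i$ in this sum. We conclude that
$$\sum_i\hat w_i\big(|v_i-t/\sqrt n|-|v_i|\big)=\frac{c_b|t|^2}2-t^\top n^{-1/2}\sum_iw_iU_i+o_p(1).$$
Fact 1 completes the induction, and the central limit theorem gives the limit law.

**Third step: geometric blocks.** Under (6), we have $3\le k_1\le9$, $m_b\ge2$, and $k_b/k_{b-1}=e+O(1/k_{b-1})$. In particular, $m_b$ is of the same order as $k_{b-1}$. By Fact 5,
$$m_b\,a_{m_b}\,a_{k_{b-1}-2}=m_b+\frac12+\frac{m_b}{2k_{b-1}}+O\Big(\frac1{k_{b-1}}\Big)=m_b+\frac e2+O\Big(\frac1{k_{b-1}}\Big).$$
The sum of the remainders is bounded because $k_b$ grows geometrically. The first block contributes $O(1)$ to (5), and $r=\log d+O(1)$. Therefore $\tau\operatorname{tr}V=d+\frac e2\log d+O(1)$. ∎

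## F Technical facts

**Fact 1** (Hjort and Pollard, 1993, Basic Corollary). Let $Q_n$ be random convex functions such that $Q_n(t)=t^\top At/2-t^\top S_n+o_p(1)$ for each $t$. Suppose that $A$ is positive definite and $S_n=O_p(1)$. Then minimizers exist with probability tending to one, and any measurable choice equals $A^{-1}S_n+o_p(1)$.

**Fact 2.** An $L^1_{\rm loc}(\mathbb R^m)$ limit of convex gradients is a convex gradient.

*Proof.* Normalize the potentials to have mean zero on the unit ball. By Poincaré's inequality, they converge in $W^{1,1}_{\rm loc}$. The limit has a positive semidefinite distributional Hessian, so it agrees almost everywhere with a finite convex function. ∎

**Fact 3.** Let $H$ be positive definite and $S$ symmetric. Then $HS$ has real eigenvalues, and they are all nonnegative if and only if $S$ is positive semidefinite.

*Proof.* The matrix $HS$ is similar to $H^{1/2}SH^{1/2}$. ∎

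**Fact 4** (Weyl, 1949). Let $t_i$ and $s_i$ be the eigenvalues and singular values of an invertible matrix. Then $(\log|t_i|)_i$ is majorized by $(\log s_i)_i$, and the two vectors have equal sums. Consequently $\sum_i\Psi(\log|t_i|)\le\sum_i\Psi(\log s_i)$ for every convex $\Psi:\mathbb R\to\mathbb R$.

**Fact 5.** For $m\ge2$ and $k\ge3$,
$$E\chi_m=(m-1)E\chi_m^{-1},\qquad E\chi_k^{-2}=\frac1{k-2},\qquad \frac{E\chi_k^{-2}}{(E\chi_k^{-1})^2}=a_{k-2}.$$
Moreover, $a_m=1+\frac1{2m}+O(m^{-2})$.

*Proof.* These follow from $E\chi_m^s=2^{s/2}\Gamma((m+s)/2)/\Gamma(m/2)$ and Stirling's formula. ∎
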